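# Sets of small diameter with no two nearly equal distances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Call a finite set in $\mathbb R^d$ *distance-separated* if the distances determined by any two different pairs of its points differ by at least $1$. Erdős asked whether such a set of $n$ points must have diameter at least $(1+o(1))n^2$, and proved this for $d=1$. We show that the answer is negative in every fixed dimension $d\ge5$: for all large $n$ there are examples of diameter less than $0.92\,n^2$. We also construct examples of diameter $(1/2+O(d^{-1/2}))n^2$. Consequently, if the dimension is not restricted, the smallest possible diameter is $(1/2+o(1))n^2$.

*2020 Mathematics Subject Classification:* 52C10, 05B10.
*Keywords:* Erdős-type problems, nearly equal distances, diameter, Sidon sets.

## §1. Introduction

In 1941, Erdős and Turán [6] proved that $n$ integers whose positive differences are all distinct cannot lie in an interval shorter than $(1-o(1))n^2$. This is twice what one gets by merely counting the differences, and the perfect difference sets of Singer [9] show that it is best possible. Erdős later proposed a geometric version of this problem, in which integrality is replaced by the requirement that no two distances be nearly equal.

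**Definition 1.** A finite set $P\subset\mathbb R^d$ is *distance-separated* if
$$\bigl|\,\|x-y\|-\|x'-y'\|\,\bigr|\ge1$$
for any two different two-element subsets $\{x,y\},\{x',y'\}$ of $P$. Let $D_d(n)$ denote the infimum of the diameters of the $n$-element distance-separated sets in $\mathbb R^d$.

If $n\ge3$, then every distance in such a set is at least $1$, by the triangle inequality. Hence
$$\binom n2\le D_{d+1}(n)\le D_d(n).\tag{1.1}$$
On the line, the factor $2$ of Erdős and Turán survives.

**Theorem A** (Erdős [4]; the upper bound follows from [9]). *We have $D_1(n)=(1+o(1))n^2$.*

Erdős [4] asked whether the lower bound $(1+o(1))n^2$ also holds in $\mathbb R^d$. This is Problem 670 in Bloom's collection [1]. Recently, Ho showed that the bound cannot hold uniformly in the dimension.

**Theorem B** (Ho [7]). *If $n-1$ is a prime power, then*
$$D_{n^2-n}(n)\le\Bigl(1-\frac1{\pi^2}+o(1)\Bigr)n^2 .$$

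Here $1-1/\pi^2=0.898\ldots$, and the dimension tends to infinity with $n$. As far as we know, the question of Erdős has not been decided for any fixed $d\ge2$. Our main result answers it for all $d\ge5$.

**Theorem 1.** *There is an $n_0$ such that for every $d\ge5$ and every $n\ge n_0$ we have*
$$D_d(n)<0.92\,n^2 .$$

Our second result shows that in large, but fixed, dimensions almost nothing remains of the factor $2$.

**Theorem 2.** *There is an absolute constant $C$ such that for every $d\ge1$ and every $n\ge n_d$ we have*
$$\binom n2\le D_d(n)\le\Bigl(\frac12+\frac C{\sqrt d}\Bigr)n^2 .$$
*In particular, $\inf_d D_d(n)=(1/2+o(1))n^2$.*

Thus the constant in Theorem B can be lowered to the optimal value $1/2$, and any constant larger than $1/2$ is achieved in a dimension independent of $n$. We do not decide the cases $d=2,3,4$.

Our starting point is the mechanism behind the constructions of Erdős, Makai and Pach [5] for the opposite problem, that of making many distances nearly equal. They superimpose configurations of very different scales, and they blow up the points of a fixed configuration in a direction orthogonal to it. The blow-up works because
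$$0\le\|u+v\|-\|u\|\le\frac{\|v\|^2}{2\|u\|}\qquad\text{if }u\perp v,\ u\neq0.\tag{1.2}$$
We use this effect to adjust one family of distances while leaving another family practically unchanged.

Our sets are built on three scales.

- On a scale $R$ of order $n^2$, we take circular arcs in mutually orthogonal planes, as in the construction of Lenz (see [3]). The distance between points of two different arcs then depends on only one of the two points. Within the arcs we use difference sets; placing difference sets on circles is also the basis of Ho's construction.
- Translations of whole arcs, of order $\sqrt R$, spread out the distances that coincide.
- Displacements of single points, of order $1$, arrange these distances into interleaved arithmetic progressions. They are orthogonal to all the planes, so by (1.2) they hardly affect the distances within an arc.

In §2, we describe the two ingredients of the construction and state Theorem 3, which turns a suitable system of arcs into distance-separated sets. It is proved in §3. We deduce Theorems 1 and 2 in §4, and close with some remarks in §5.

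## §2. Constructions

The first construction splits the Sidon set of Ruzsa [8] into $M$ parts. Families with property (1) below are well known as disjoint difference sets or difference triangle sets; cf. [2].

**Construction 1.** Let $M,m\ge2$ be integers such that $p:=Mm+1$ is a prime, and let $N:=mp$. Let $\omega$ be a primitive root modulo $p$. Identify $\mathbb Z_N$ with $\mathbb Z_m\times\mathbb Z_p$, and put
$$A_h:=\{(x,\omega^{Mx+h}):x\in\mathbb Z_m\}\qquad(1\le h\le M).$$
For $A\subset\mathbb Z_N$ and a character $\chi$ of $\mathbb Z_N$, write $\widehat A(\chi):=\sum_{a\in A}\chi(a)$.

**Lemma 1.** (1) *The differences $a-a'$, taken over all $h$ and all ordered pairs of distinct elements $a,a'\in A_h$, are distinct in $\mathbb Z_N$.*

(2) *We have $|\widehat{A_h}(\chi)|^2\le p$ for every $h$ and every non-trivial character $\chi$.*

*Proof.* The differences in question are the elements
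$$\bigl(r,\ \omega^{Mx+h}(\omega^{Mr}-1)\bigr),\qquad r\in\mathbb Z_m\setminus\{0\},\quad x\in\mathbb Z_m,\quad 1\le h\le M .$$
Here $\omega^{Mr}\ne1$, and $Mx+h$ runs through each residue modulo $p-1$ once. So every element with two non-zero coordinates occurs exactly once, and no other element occurs. This proves (1).

For $\chi=(\chi_1,\chi_2)$, it follows that
$$\sum_{h=1}^M|\widehat{A_h}(\chi)|^2=Mm+\Bigl(\sum_{r\ne0}\chi_1(r)\Bigr)\Bigl(\sum_{s\ne0}\chi_2(s)\Bigr).$$
Each factor is $-1$ if its character is non-trivial, and positive otherwise. For non-trivial $\chi$, the product is therefore at most $1$. This proves (2). $\square$

Both statements remain true if the sets $A_h$ are translated independently of each other. The average gap in $A_h$ is $p$. We will need that $A_h$ can approximate most points of any prescribed set whose gaps are at least this large.

**Lemma 2.** *Let $1\le\ell\le m$ be an integer, and let $T\subset[0,N]$ be a set of real numbers, any two of which differ by at least $p$. For each $h$ there are a translate $A_h'$ of $A_h$, regarded as a subset of $\{0,\dots,N-1\}$, a subset $T'\subset T$, and an injection $a:T'\to A_h'$ such that*
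$$|T\setminus T'|\le m\sqrt{(M+1)/\ell}+\ell,\qquad |a(t)-t|\le\ell p\quad(t\in T').$$

*Proof.* Let $A_h'$ be a uniformly random translate, and let $I$ consist of $\ell p$ consecutive residues. The mean of $|A_h'\cap I|$ is $\ell$. By Parseval's identity and Lemma 1 (2), its variance is
$$\frac1{N^2}\sum_{\chi\ne1}|\widehat{A_h}(\chi)|^2|\widehat I(\chi)|^2\le\frac{p\cdot N\ell p}{N^2}=\frac{\ell p}m\le(M+1)\ell .$$
Consider the blocks $I_r:=[r\ell p,(r+1)\ell p)$ for $0\le r<\lfloor m/\ell\rfloor$. By the Cauchy–Schwarz inequality, some translate satisfies
$$\sum_r\max\{0,\ \ell-|A_h'\cap I_r|\}\le\frac m\ell\sqrt{(M+1)\ell}.$$
Each block contains at most $\ell$ elements of $T$, and so does the rest of $[0,N]$. In each block, match as many elements of $T$ as possible with distinct elements of $A_h'$. $\square$

The second construction gives the large-scale shape of our sets.

**Construction 2.** Let $M\ge2$ and $0<\theta<\pi/2$. Take an orthogonal decomposition
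$$\mathbb R^{3M-1}=V_1\oplus\dots\oplus V_M\oplus W,\qquad\dim V_h=2,\quad\dim W=M-1 .$$
Let $u_h,v_h$ be an orthonormal basis of $V_h$, and put $e_h(\psi):=(\cos\psi)u_h+(\sin\psi)v_h$. Choose vectors $z_h\in V_h$ for $2\le h\le M$, and *affinely independent* points $w_1,\dots,w_M\in W$. We require that, for some numbers $b_2,\dots,b_M$,
$$\|w_h-w_g\|^2+\sum_{g<f<h}\|z_f\|^2=b_h\qquad(1\le g<h\le M).\tag{2.1}$$
Define $M$ arcs of unit radius by
$$\gamma_h(\psi):=e_h(\psi)-\sum_{f>h}z_f+w_h,\qquad-\theta\le\psi\le\theta .$$
For $g<h$, orthogonality and (2.1) give $\|\gamma_h(\psi)-\gamma_g(\psi')\|=\phi_h(\psi)$, where
$$\phi_h(\psi)^2=1+b_h+\|e_h(\psi)+z_h\|^2.\tag{2.2}$$
This distance depends neither on $g$ nor on $\psi'$.

Next we prescribe how densely the arcs are to be filled with points.

**Definition 2.** Let $\nu>0$ and $k:=2\nu\sin\theta$. Put $\mu_h(\psi):=\nu\cos\psi$ for $h<M$, and let $\mu_M$ be a continuous function on $[-\theta,\theta]$ with $0<\mu_M\le\nu$. The arcs of Construction 2 and the densities $\mu_h$ form an *admissible system* if

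(i) $\nu^2<\dfrac{\cos\theta}{2M\theta}$;

(ii) $\phi_h'(\psi)>(h-1)k\,\mu_h(\psi)$ for $2\le h\le M$ and $|\psi|\le\theta$;

(iii) $2\sin\theta<\phi_2(-\theta)$, and $\phi_{h-1}(\theta)<\phi_h(-\theta)$ for $3\le h\le M$.

The *mass* of the system is
$$\sigma:=\sum_{h=1}^M\int_{-\theta}^{\theta}\mu_h=(M-1)k+\int_{-\theta}^{\theta}\mu_M .$$

Condition (i) provides room for the distances within the arcs. Condition (ii) does the same for the distances from the $h$-th arc to the earlier ones. Condition (iii) keeps these families of distances apart.

**Theorem 3.** *For every admissible system we have*
$$\limsup_{n\to\infty}\frac{D_{3M-1}(n)}{n^2}\le\frac{\phi_M(\theta)}{\sigma^2}.$$

## §3. Proof of Theorem 3

The proof consists of six steps. In Steps 2 and 3 we choose the angles of the points and the intended values of their distances. In Step 4 we place the points, and in Step 5 we check that their distances are separated.

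**Step 1.** We fix the parameters. Let $0<\varepsilon<\sigma$. By (ii) and compactness, there is a $\delta\in(0,1/2)$ such that
$$(1-2\delta)\phi_h'(\psi)\ge(h-1)k\,\mu_h(\psi)\qquad(2\le h\le M,\ |\psi|\le\theta).\tag{3.1}$$
Choose a positive integer $\ell$ with $M\sqrt{(M+1)/\ell}\le\varepsilon/2$, and put
$$C_1:=\frac\ell\nu\,\max_{h,\psi}\bigl|(\phi_h^2)'(\psi)\bigr| .$$
Then choose $K$ so large that
$$\delta K\ge2\phi_M(\theta),\qquad\delta kK>2C_1 .\tag{3.2}$$
The constants in the $O(\cdot)$ notation may depend on all these quantities and on the admissible system.

Let $p=Mm+1$ be a sufficiently large prime, and put
$$N:=mp,\qquad R:=\frac N{2\theta\cos\theta},\qquad\Lambda:=KR .$$
As $p\to\infty$, we have $m^2/R\to2\theta\cos\theta/M$. This limit is smaller than $1$, and by (i) it is larger than $(2\theta\nu)^2$. So we may assume that
$$2\theta\nu\sqrt R\le m\le\sqrt R .\tag{3.3}$$

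**Step 2.** We choose the angles. A *label* is a pair $x=(h,i)$ of integers with $1\le h\le M$ and $1\le i\le\sqrt R\int_{-\theta}^\theta\mu_h$. Its *ideal angle* $\bar\psi_x$ is defined by
$$\sqrt R\int_{-\theta}^{\bar\psi_x}\mu_h=i .\tag{3.4}$$
Identify $[0,N]$ with $[-\theta,\theta]$ by the map $t\mapsto-\theta+2\theta t/N$. For fixed $h$, the ideal angles differ by at least $1/(\nu\sqrt R)$. By (3.3), this is at least $2\theta/m$, so the corresponding points of $[0,N]$ differ by at least $N/m=p$.

Apply Lemma 2 to these points, separately for each $h$, and discard the unmatched labels. Each remaining label $x=(h,i)$ receives its own integer $a_x\in A_h'$, and hence an *actual angle*
$$\psi_x:=-\theta+\frac{2\theta a_x}N,\qquad|\psi_x-\bar\psi_x|\le\frac{2\theta\ell}m\le\frac\ell{\nu\sqrt R}.\tag{3.5}$$
By Lemma 1 (1), the integers $|a_x-a_{x'}|$ are distinct as $\{x,x'\}$ ranges over all pairs of remaining labels with the same first coordinate. Whenever such an integer is at most $R^{1/4}$, discard one of the two labels. This removes at most $R^{1/4}$ further labels.

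Let $X_h$ be the set of surviving labels with first coordinate $h$. By (3.3) and the choice of $\ell$,
$$\sum_{h=1}^M|X_h|\ge\sigma\sqrt R-M\bigl(1+m\sqrt{(M+1)/\ell}+\ell\bigr)-R^{1/4}\ge(\sigma-\varepsilon)\sqrt R .\tag{3.6}$$

**Step 3.** We choose the intended squared distances between different arcs.

Put $L:=\lfloor k\sqrt R\rfloor$. For $y=(g,i)\in X_g$ with $g<M$, we have $1\le i\le L$, and we set
$$j_y:=(g-1)L+i .$$
These integers are distinct, and those with $g<h$ lie in $[1,(h-1)L]$.

For $h\ge2$ and $x\in X_h$, put
$$J_h:=\frac{(h-1)k\sqrt R}{1-2\delta},\qquad s_x:=R^2\phi_h(\bar\psi_x)^2 .$$
Let $\alpha_x$ be the unique real number satisfying
$$0\le\alpha_x-R^2\phi_h(\psi_x)^2<\Lambda,\qquad\alpha_x-\frac{s_x}{J_h}\in\Lambda\mathbb Z .\tag{3.7}$$
By (3.5),
$$|\alpha_x-s_x|\le E:=C_1R^{3/2}+\Lambda .\tag{3.8}$$

The squared distance between the points labelled $x$ and $y$ will be essentially $\alpha_x+\Lambda j_y$. For fixed $x$, these values lie in an arithmetic progression. The progressions of nearby labels $x$ overlap, and the second condition in (3.7) makes them interleave.

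**Lemma 3.** *Let $h\ge2$, let $x,x'\in X_h$, and let $y,y'\in X_1\cup\dots\cup X_{h-1}$. If $(x,y)\ne(x',y')$, then*
$$\bigl|(\alpha_x+\Lambda j_y)-(\alpha_{x'}+\Lambda j_{y'})\bigr|\ge\sqrt{s_x}+\sqrt{s_{x'}} .$$

*Proof.* Denote the left-hand side by $F$. By (ii), (iii) and (3.2),
$$\sqrt{s_x}+\sqrt{s_{x'}}\le2R\phi_M(\theta)\le\delta\Lambda .\tag{3.9}$$
If $x=x'$, then $F\ge\Lambda$, and we are done.

Suppose that $x\ne x'$. By (3.4), the integral of $\mu_h$ between $\bar\psi_x$ and $\bar\psi_{x'}$ is at least $1/\sqrt R$. Integrating (3.1), we get $|\sqrt{s_x}-\sqrt{s_{x'}}|\ge J_h$. Therefore
$$t:=\frac{|s_x-s_{x'}|}{J_h}\ge\sqrt{s_x}+\sqrt{s_{x'}} .\tag{3.10}$$

*Case I: $t\le(1-\delta)\Lambda$.* By (3.7), $F$ is congruent to $t$ or $-t$ modulo $\Lambda$. Hence
$$F\ge\min\{t,\Lambda-t\}\ge\min\{t,\delta\Lambda\},$$
and the lemma follows from (3.9) and (3.10).

*Case II: $t>(1-\delta)\Lambda$.* We have $|j_y-j_{y'}|\le(1-2\delta)J_h$. Together with (3.8), this gives
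$$F\ge(1-\delta)\Lambda J_h-2E-(1-2\delta)\Lambda J_h\ge(\delta kK-2C_1)R^{3/2}-2\Lambda .$$
By (3.2), the last expression exceeds $\delta\Lambda$ for large $R$. Now apply (3.9). $\square$

**Step 4.** We place the points. Put $\tau:=K\nu\sqrt R/2$, so that $2R\tau=\Lambda\nu\sqrt R$.

First we choose $w_1^*,\dots,w_M^*\in W$ such that, for all $g<h$,
$$\|w_h^*-w_g^*\|^2=R^2b_h-\tau^2-\sum_{g<f<h}\|Rz_f-\tau v_f\|^2+\Lambda\bigl((g-1)L+\nu\sqrt R\sin\theta\bigr).\tag{3.11}$$
To see that this is possible, note that by (2.1) the right-hand side equals $R^2\|w_h-w_g\|^2+O(R^{3/2})$. The Gram matrix of the edges at a vertex of a simplex is a linear function of its squared edge lengths, and for the simplex $w_1,\dots,w_M$ it is positive definite. So the matrix prescribed by (3.11) is also positive definite for large $R$, and such points exist in $W$.

For each $h$, the vectors $w_h^*-w_g^*$ with $g\ne h$ form a basis of $W$. Their Gram matrix, divided by $R^2$, tends to a positive definite limit. For $x=(h,i)\in X_h$, define $\xi_x\in W$ by the $M-1$ equations
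$$2\langle\xi_x,\,w_h^*-w_g^*\rangle=\begin{cases}\alpha_x-R^2\phi_h(\psi_x)^2&\text{if }g<h,\\[2pt]\Lambda\bigl(i-\nu\sqrt R(\sin\psi_x+\sin\theta)\bigr)&\text{if }g>h.\end{cases}\tag{3.12}$$
The first right-hand side is $O(R)$ by (3.7). The second occurs only if $h<M$. In that case (3.4) reads $i=\nu\sqrt R(\sin\bar\psi_x+\sin\theta)$, so it is $O(R)$ by (3.5). Consequently, uniformly in $x$,
$$\|\xi_x\|=O(1).\tag{3.13}$$

Finally, for $x\in X_h$ we put
$$P_x:=R\,e_h(\psi_x)-R\sum_{f>h}z_f-\tau\sum_{f<h}v_f+w_h^*+\xi_x\ \in\ \mathbb R^{3M-1}.$$

**Lemma 4.** *If $x\in X_h$, $y\in X_g$ and $g<h$, then*
$$\|P_x-P_y\|^2=\alpha_x+\Lambda j_y+O(1).$$

*Proof.* The only possibly non-zero components of $P_x-P_y$ are

- $R(e_h(\psi_x)+z_h)$ in $V_h$;
- $-(R\,e_g(\psi_y)+\tau v_g)$ in $V_g$;
- $Rz_f-\tau v_f$ in $V_f$, for $g<f<h$;
- $(w_h^*-w_g^*)+(\xi_x-\xi_y)$ in $W$.

The squared norm of the component in $V_g$ is $R^2+\Lambda\nu\sqrt R\sin\psi_y+\tau^2$. Adding all the squared norms and using (2.2) and (3.11), we obtain
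$$\begin{aligned}\|P_x-P_y\|^2={}&R^2\phi_h(\psi_x)^2+\Lambda\bigl((g-1)L+\nu\sqrt R(\sin\psi_y+\sin\theta)\bigr)\\&+2\langle\xi_x,w_h^*-w_g^*\rangle+2\langle\xi_y,w_g^*-w_h^*\rangle+\|\xi_x-\xi_y\|^2 .\end{aligned}$$
By (3.12), this equals $\alpha_x+\Lambda j_y+\|\xi_x-\xi_y\|^2$. It remains to use (3.13). $\square$

**Step 5.** We show that any two different pairs of labels determine distances that differ by at least $1-o(1)$. Say that a pair is of *type $1$* if both labels belong to the same $X_h$. Say that it is of *type $h\ge2$* if one label belongs to $X_h$ and the other to some $X_g$ with $g<h$.

*Pairs of type $1$.* Let $x,x'\in X_h$ be distinct, and let $\Delta:=|a_x-a_{x'}|$. Then $P_x-P_{x'}$ is the sum of the vector $\xi_x-\xi_{x'}\in W$ and a vector in $V_h$ of length
$$c(\Delta):=2R\sin(\theta\Delta/N).$$
The function $c$ does not depend on $h$, and on $[0,N]$ it satisfies
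$$c'(\Delta)=\frac{\cos(\theta\Delta/N)}{\cos\theta}\ge1 .$$
In particular, $c(\Delta)\ge\Delta>R^{1/4}$. By (1.2) and (3.13),
$$\|P_x-P_{x'}\|=c(\Delta)+O(R^{-1/4}).$$
By Step 2, different pairs of type $1$ have different integers $\Delta$. So their distances differ by at least $1-O(R^{-1/4})$. All these distances are positive and at most $2R\sin\theta+o(1)$.

*Pairs of type $h\ge2$.* Lemma 4 and (3.8) give $\|P_x-P_y\|^2=s_x+O(R^{3/2})$. Since $\sqrt{s_x}\ge2R\sin\theta$, it follows that
$$\|P_x-P_y\|=\sqrt{s_x}+O(\sqrt R),\qquad R\phi_h(-\theta)\le\sqrt{s_x}\le R\phi_h(\theta).\tag{3.14}$$
For two different pairs of type $h$, Lemmas 3 and 4 now yield
$$\bigl|\,\|P_x-P_y\|-\|P_{x'}-P_{y'}\|\,\bigr|\ge\frac{\sqrt{s_x}+\sqrt{s_{x'}}-O(1)}{\sqrt{s_x}+\sqrt{s_{x'}}+O(\sqrt R)}=1-O(R^{-1/2}).$$

*Pairs of different types.* By (iii), the closed intervals $[0,2\sin\theta]$ and $[\phi_h(-\theta),\phi_h(\theta)]$, $2\le h\le M$, are pairwise disjoint. So distances of different types differ by at least a positive constant times $R$.

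**Step 6.** By Step 5, the points $P_x$ are distinct, and a dilation with ratio $1+O(R^{-1/4})$ makes their set distance-separated. By (3.6) and (3.14), the dilated set has at least $(\sigma-\varepsilon)\sqrt R$ points and diameter at most $(\phi_M(\theta)+o(1))R$.

Given a large $n$, take the smallest prime $p\equiv1\pmod M$ for which $(\sigma-\varepsilon)\sqrt R\ge n$, and keep $n$ of the points. By the prime number theorem for arithmetic progressions, the ratio of consecutive primes congruent to $1$ modulo $M$ tends to $1$. Hence $R=(1+o(1))n^2/(\sigma-\varepsilon)^2$, and
$$\limsup_{n\to\infty}\frac{D_{3M-1}(n)}{n^2}\le\frac{\phi_M(\theta)}{(\sigma-\varepsilon)^2}.$$
Letting $\varepsilon\to0$ completes the proof of Theorem 3. $\square$

## §4. Proofs of Theorems 1 and 2

It remains to exhibit admissible systems. In both proofs we take
$$\sin\theta=\tfrac35,\qquad\cos\theta=\tfrac45,\qquad\text{so that}\quad0.6435<\theta<0.6436\quad\text{and}\quad k=\tfrac65\nu .$$

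*Proof of Theorem 1.* Let $M=2$. Then $3M-1=5$, and $W$ is a line. Choose
$$z_2:=-0.18\,u_2+0.7\,v_2,\qquad\|w_2-w_1\|:=0.22,\qquad\nu^2:=0.3107,\qquad\mu_2:=\nu .$$
Equation (2.1) holds with $b_2=0.0484$. Writing $\phi:=\phi_2$, we get from (2.2)
$$\phi^2=2.5708-0.36\cos\psi+1.4\sin\psi,\qquad\phi\phi'=0.18\sin\psi+0.7\cos\psi .$$
Thus $\phi$ is increasing on $[-\theta,\theta]$, with
$$\phi(-\theta)^2=1.4428,\qquad\phi(\theta)^2=3.1228 .$$

Condition (i) holds because $0.3107<0.2/0.6436$. Condition (iii) holds because $(2\sin\theta)^2=1.44<1.4428$.

For (ii), note that $k\mu_2=1.2\,\nu^2<0.375$. So it suffices to show that
$$G:=(\phi\phi')^2-0.375^2\phi^2$$
is positive on $[-\theta,\theta]$. The formulas above give
$$G=0.5224-\tfrac14(\phi^2-2.5708)^2-0.375^2\phi^2 .$$
This is a concave function of $\phi^2$, so we only have to check the two endpoints. There we have
$$G(-\theta)=0.452^2-0.375^2\cdot1.4428>0.2043-0.2029>0,$$
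$$G(\theta)=0.668^2-0.375^2\cdot3.1228>0.4462-0.4392>0 .$$

Hence the system is admissible. Its mass satisfies
$$\sigma^2=\nu^2(1.2+2\theta)^2>0.3107\cdot2.487^2>1.9217,$$
while $\phi(\theta)<1.7672$. By Theorem 3,
$$\limsup_{n\to\infty}\frac{D_5(n)}{n^2}\le\frac{1.7672}{1.9217}<0.92 .$$
The statement for $d>5$ follows from (1.1). $\square$

*Proof of Theorem 2.* The lower bound is (1.1). We prove the upper bound in three steps.

**Step 1.** Let $M$ be sufficiently large. Put $k:=M^{-3/4}$, $\nu:=\frac56k$ and $\mu_M(\psi):=\nu\cos\psi$. Then (i) holds, and $\sigma=Mk$. Define
$$t_h:=2+\tfrac12k^2(h+2)^2\qquad(0\le h\le M),$$
$$c_h:=\tfrac12(t_h^2+t_{h-1}^2),\qquad\zeta_h:=\tfrac56hk^2t_h\qquad(1\le h\le M).$$
We have $t_h-t_{h-1}=k^2(h+\frac32)$ and $\frac12(t_h-t_{h-1})^2<k^2t_h$. Therefore
$$\tfrac12(t_h^2-t_{h-1}^2)=t_h(t_h-t_{h-1})-\tfrac12(t_h-t_{h-1})^2>k^2t_h\bigl(h+\tfrac12\bigr)>\tfrac65\zeta_h .\tag{4.1}$$
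Moreover, $\zeta_h\le\zeta_M$, and $\zeta_M\to5/12$ as $M\to\infty$. So we may assume that $\zeta_h\le3/5$ for all $h$.

**Step 2.** We construct the arcs. Put $z_h:=\zeta_hv_h$ for $h\ge2$, and $\lambda_h:=(c_h-2)/2>0$ for $h\ge1$. For $h\ge2$, (4.1) gives
$$\eta_h:=\lambda_h-\lambda_{h-1}-\zeta_h^2=\tfrac14(t_h^2-t_{h-2}^2)-\zeta_h^2>\tfrac35\zeta_h-\zeta_h^2\ge0 .$$
Take orthonormal vectors $E_1,\dots,E_M,E_2',\dots,E_M'$ in an auxiliary Euclidean space, and consider the points
$$\sqrt{\lambda_h}\,E_h+\sum_{f=2}^h\sqrt{\eta_f}\,E_f'\qquad(1\le h\le M).$$
They are affinely independent, so they have a congruent copy $w_1,\dots,w_M$ in $W$. For $g<h$,
$$\|w_h-w_g\|^2=\lambda_h+\lambda_g+\sum_{g<f\le h}\eta_f=2\lambda_h-\sum_{g<f\le h}\zeta_f^2 .$$
Thus (2.1) holds with $b_h=c_h-2-\zeta_h^2$, and (2.2) becomes
$$\phi_h(\psi)^2=c_h+2\zeta_h\sin\psi .$$

**Step 3.** By (4.1), we have $t_{h-1}<\phi_h<t_h$ on $[-\theta,\theta]$. Since $t_1>2$, this proves (iii). It also gives
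$$\phi_h'(\psi)=\frac{\zeta_h\cos\psi}{\phi_h(\psi)}>\tfrac56hk^2\cos\psi=hk\,\mu_h(\psi),$$
which implies (ii). By Theorem 3,
$$\limsup_{n\to\infty}\frac{D_{3M-1}(n)}{n^2}\le\frac{t_M}{M^2k^2}=\frac12\Bigl(1+\frac2M\Bigr)^2+\frac2{\sqrt M}.$$

For large $d$, take $M=\lfloor(d+1)/3\rfloor$ and use (1.1). The finitely many remaining values of $d$ are covered by Theorem A and (1.1), after increasing $C$. The last assertion of Theorem 2 follows by letting first $n$ and then $d$ tend to infinity. $\square$

## §5. Concluding remarks

**1.** The question of Erdős remains open for $d=2,3,4$. The two arcs in the proof of Theorem 1 need only four dimensions. The fifth one carries the displacements $\xi_x$, which have to be orthogonal to the planes of both arcs. A bounded displacement inside the plane of an arc would change the lengths of its long chords to first order, and this would destroy the separation obtained from Lemma 1.

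**2.** We have not optimized the constant $0.92$ or the error term in Theorem 2. In the latter, the term of order $d^{-1/2}$ comes from the initial range $[0,t_1R]$, which has to contain all distances within the arcs and is only sparsely filled.

**3.** For no $d\ge2$ do we know a lower bound for $D_d(n)$ that is asymptotically better than (1.1). We therefore ask the following.

**Question.** Is there a fixed dimension $d$ for which $D_d(n)=(1/2+o(1))n^2$?

## References

[1] T. F. Bloom, *Erdős Problem #670*, https://www.erdosproblems.com/670.

[2] Z. Chen, P. Fan, F. Jin, Disjoint difference sets, difference triangle sets, and related codes, *IEEE Trans. Inform. Theory* **38** (1992), 518–522.

[3] P. Erdős, On sets of distances of $n$ points in Euclidean space, *Magyar Tud. Akad. Mat. Kutató Int. Közl.* **5** (1960), 165–169.

[4] P. Erdős, Some unsolved problems, in: *Combinatorics, Geometry and Probability (Cambridge, 1993)*, Cambridge University Press, Cambridge, 1997, 1–10.

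[5] P. Erdős, E. Makai, Jr., J. Pach, Two nearly equal distances in $\mathbb R^d$, arXiv:1901.01055.

[6] P. Erdős, P. Turán, On a problem of Sidon in additive number theory, and on some related problems, *J. London Math. Soc.* **16** (1941), 212–215.

[7] B. S. Ho, Counterexamples to a dimension-free variant of Erdős's diameter conjecture for separated distances, arXiv:2604.15305.

[8] I. Z. Ruzsa, Solving a linear equation in a set of integers I, *Acta Arith.* **65** (1993), 259–282.

[9] J. Singer, A theorem in finite projective geometry and some applications to number theory, *Trans. Amer. Math. Soc.* **43** (1938), 377–385.
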